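\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Scholium}[Theorem]{Scholium}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Completely Decomposable Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
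\maketitle

\begin{center}
\parbox{12cm}{\small
Products of $d$ linear forms make up a subvariety of the space of forms of
degree $d$. We construct concomitants which define it as a scheme. Their
degrees are $O(d\log^4 d)$ in any number of variables, and at most $3d/2$ for
ternary forms, while degree $d+1$ is always necessary. The proof shows that the
largest weight of a minimal relation between the multisymmetric polynomials in
$d$ points lies between constant multiples of $d\log d$ and $d\log^4 d$.}
\end{center}
\bigskip

Fix integers $d,n\ge 2$ and a complex vector space $V$ of dimension $n+1$. A
nonzero form $F$ of degree $d$ on $V$ is a point of $\PP S^dV^*$, a projective
space with coordinate ring $R=\bigoplus_\ell S^\ell(S^dV)$. The forms which
split completely make up the Chow variety
\[ X=X_\Delta=\{F\in\PP S^dV^*: F=L_1L_2\cdots L_d
\;\;\text{for some linear forms $L_i$}\}. \]
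Its ideal $I_X\subset R$ is a representation of $GL(V)$. In classical language,
an irreducible subrepresentation of $R_\ell$ is the span of the coefficients of
a concomitant of degree $\ell$.

For ternary cubics, Chipalkatti \cite{Chip} found the equivariant resolutions
and the ideal generators of this locus and of five other loci of decomposable
forms. In that case $I_X$ is generated by a single concomitant of degree $4$.
We take up the question of equations for $X_\Delta$ when $d$ and $n$ are
arbitrary. It has two versions:
\begin{itemize}
\item[(I)] finding concomitants of small degree which define $X$ as a scheme,
that is, which generate $I_X$ up to saturation, and
\item[(II)] bounding the degrees of the generators of $I_X$ itself.
\end{itemize}
Write $\delta(d,n)$ for the least integer such that the elements of $I_X$ of
degree at most $\delta(d,n)$ define $X$ as a scheme.

Brill's equations have degree $d+1$ and define $X$ as a set (see
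\cite{Briand}, \cite[Ch.~4]{GKZ}). Guan \cite{Guan} decomposed them as a
representation. Raicu, Sam and Weyman \cite[Prop.~4.3]{RSW} showed that for
cubics in any number of variables, $I_X$ is generated by Brill's equations
together with certain rank equations, all of them quartics.

For general $d$, Problem I is tied to another classical subject. An affine
chart of $X$ is the spectrum of the ring
$\Lambda=\C[(\C^n)^d]^{\mathfrak S_d}$ of multisymmetric polynomials. We call
the usual grading of $\Lambda$ the \emph{weight}. Let $\beta(d,n)$ be the
largest weight of a minimal relation between the minimal generators of
$\Lambda$, and let $\beta(d)=\sup_n\beta(d,n)$. Using a theorem of Derksen
\cite{Derksen}, Domokos \cite[\S 3]{Domokos} proved that
$\beta(d)\le d^2-d+2$, and the same bound for $\delta(d,n)$ follows. We know
of no earlier subquadratic bound for either number, even when $n=2$. Domokos
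and Pusk\'as \cite{DP} proved that $\beta(d)\ge 2d$, with equality for $d=3$.

Our main result determines $\delta(d,n)$ up to a power of $\log d$, and up to a
constant factor when $n$ is fixed. The letters $C,C'$ denote positive absolute
constants.

\begin{Main}\label{thm.A}
For all $d,n\ge2$,
\[ d+1\le\delta(d,n)\le C\,d\log^4 d \quad\text{and}\quad
\delta(d,n)\le\max\{\,d+1,\ \tfrac12(n+1)(d-1)\}. \]
Both upper bounds are achieved by the explicit equations of
\S\ref{sec.concomitants}. Brill's equations alone define $X$ as a scheme if and
only if $d=2$, or $n=2$ and $d\le4$.
\end{Main}

\begin{Main}\label{thm.B}
For all $d,n\ge2$,
\[ C'd\log d\le\beta(d)\le C\,d\log^4d \quad\text{and}\quad
\beta(d,n)\le n(2d-1). \]
\end{Main}

Thus no bound for $\beta(d)$ can be linear in $d$. On Problem II we obtain less.

\begin{Main}\label{thm.C}
For $d=4$ and every $n\ge 2$, the ideal $I_X$ is generated by quintics. For
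$d=5$ it is generated in degrees at most $7$, and for arbitrary $d$ in degrees
at most $d^2-d+1$.
\end{Main}

The proof of Theorem~\ref{thm.C} uses known results on the Foulkes--Howe map,
including the recent bound of \cite{OpenAI}. Theorems~\ref{thm.A}
and~\ref{thm.B} use neither these results nor any machine computation. One
would like to have the degree $d+1$ in both problems for all $d$ and $n$; we do
not prove this.

After the preliminaries, \S\ref{sec.row} bounds the first row of the Young
diagram of a minimal relation, and attaches to such a relation a multilinear
form which is invariant under multiplication by units. The central step is
\S\ref{sec.upper}, where an extremal argument bounds the weight of an invariant
form independently of $n$. Forms of large weight are constructed in
\S\ref{sec.lower}, and Theorem~\ref{thm.C} is proved in
\S\ref{sec.normalisation}. The last section turns the relations into
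concomitants.

\section{Preliminaries}

Write $V=\C\oplus W$, and let $\m=\bigoplus_{k\ge1}S^kW$ be the maximal
homogeneous ideal of $\Sym W$. For a partition $\nu$, the Schur module is
$S_\nu W$. An element of a representation of $GL(W)$ has \emph{shape} $\nu$ if
it lies in the isotypic component of $S_\nu W$; its weight is then $|\nu|$.

\subsection{Brackets}
The material in this subsection is classical; see \cite[\S2]{Domokos}. Let
$P=\Sym(\m)$, let $[g]$ be the generator of $P$ which corresponds to $g\in\m$,
and let $P_+$ be the ideal generated by all $[g]$. Define the \emph{bracket of
length $r$}
\begin{equation}\label{bracket}
[g_1,\dots,g_r]=\sum_\pi\ \prod_{S\in\pi}(-1)^{|S|-1}(|S|-1)!\,
\Bigl[\,\prod_{i\in S}g_i\Bigr],
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$. Inside a bracket,
$g^{(a)}$ stands for $a$ separate entries equal to $g$.

One evaluates $P$ at finitely many points $p_i\in W^*$ by
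$[g]\mapsto\sum_i g(p_i)$. By M\"obius inversion, the bracket
\eqref{bracket} becomes the sum of $g_1(p_{i_1})\cdots g_r(p_{i_r})$ over all
sequences of distinct indices. An identity in $P$ can be checked after such
evaluations. For example,
\begin{equation}\label{product}
[h]\,[g_1,\dots,g_r]=[h,g_1,\dots,g_r]+\sum_{i=1}^r[g_1,\dots,hg_i,\dots,g_r].
\end{equation}
Similarly $\Nm(1+g):=\sum_r[g^{(r)}]/r!$ equals $\exp\,[\log(1+g)]$, since both
formal series evaluate to $\prod_i(1+g(p_i))$.

The term of \eqref{bracket} with most factors is $[g_1]\cdots[g_r]$. Hence the
brackets of monomials form a basis of $P$, and $P=\bigoplus_r P^{(r)}$, where
$P^{(r)}\simeq\Sym^r\m$ is spanned by the brackets of length $r$. On $d$
points, the basis elements of length at most $d$ give a basis of $\Lambda$ and
the others vanish. Therefore
\[ \Lambda=P/J,\qquad J=\bigoplus_{r>d}P^{(r)}. \]

\subsection{An Affine Chart}
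For $v\in W$ put $e_k(v)=[v^{(k)}]/k!$. These elements span a copy $e_k$ of
$S^kW$, and by Newton's formulae $P=\Sym(e_1\oplus e_2\oplus\cdots)$. The
\emph{degree} of an element of $P$ will always mean its degree in these
generators. Let $\overline P$ be the quotient of $P$ by the ideal generated by
the $e_k$ with $k>d$, and let $\overline J$ be the image of $J$. Then
$\Lambda=\overline P/\overline J$ is a minimal presentation, because $J$ begins
in weight $d+1$. So $\beta(d,n)$ is the largest weight in
$\overline J/\overline P_+\overline J$.

On the chart $U=\{F(1,0)\ne0\}$ of $\PP S^dV^*$, normalise $F$ and write
\[ F(1,v)=1+e_1(v)+\dots+e_d(v). \]
This identifies $\C[U]$ with $\overline P$. The points of $X\cap U$ are the
products $\prod_{i=1}^d(1+v(p_i))$, so the ideal of $X\cap U$ is
$\overline J$.

For $u\in W$, let $D_u$ be the derivation of $P$ with $D_u[g]=(\deg g)\,[ug]$
for homogeneous $g$. It comes from a derivation of $\Sym W$, so it acts on a
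bracket one entry at a time and preserves $J$. By \eqref{product},
\begin{equation}\label{D}
\begin{aligned}
(D_u-[u])\,[g_1,\dots,g_r]={}&-[u,g_1,\dots,g_r]\\
&+\sum_i(\deg g_i-1)\,[g_1,\dots,ug_i,\dots,g_r].
\end{aligned}
\end{equation}
Moreover
\[ D_u\Nm(1+v)=\Nm(1+v)\Bigl[\frac{uv}{1+v}\Bigr]
=e_1(u)\Nm(1+v)-\frac{d}{ds}\Big|_{s=0}\Nm(1+v+su). \]
Thus $D_u$ descends to $\overline P$, where it is the vector field of the
one-parameter subgroup $F(\tau,v)\mapsto F(\tau,v-s\tau u)$ of $GL(V)$. Put
\[ N=J/P_+J,\qquad Q=J\big/\bigl(P_+J+\textstyle\sum_uD_uJ\bigr). \]
Note that $\overline J/\overline P_+\overline J$ is the quotient of $N$ by the
images of the $e_k$, $k>d$.

\begin{Lemma}\label{lemma.nakayama}
Let $E\subseteq J$ be a set whose image spans $Q$. Homogenise the image in
$\overline P$ of each element of $E$. Then the $GL(V)$-translates of the
resulting elements of $I_X$ define $X$ as a scheme.
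\end{Lemma}

\begin{proof}
They define a $GL(V)$-stable subscheme $Z\supseteq X$. The inverse image
$J'\subseteq J$ of the ideal of $Z\cap U$ is stable under $GL(W)$, hence graded
by weight. It is also stable under the $D_u$, and it surjects onto $Q$. Since
$P_+$ and the $D_u$ raise the weight, induction on the weight gives $J'=J$. So
$Z\cap U=X\cap U$, and the translates of $U$ cover $\PP S^dV^*$.
\end{proof}

\begin{Lemma}\label{lemma.shape}
An element of $P$ of shape $\nu$ has degree at most $\frac12(|\nu|+\nu_1)$.
As a polynomial in the $[h]$, with $h$ a monomial, it involves only those with
$\deg h\le\nu_1$.
\end{Lemma}

\begin{proof}
By Pieri's rule, every constituent of $S^kW\otimes S_\mu W$ has first row of
length at least $k$. This gives the second claim. It also shows that each
monomial of our element has at most $\nu_1$ factors from $e_1$. Its other
factors have weight at least $2$, and the first claim follows.
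\end{proof}

\subsection{Invariant Forms}
Let $t\ge1$. An \emph{invariant form} on $\m^t$, of length $m$ and weight $w$,
is a nonzero symmetric $m$-linear form $c$ on $\m^t$ which vanishes on
homogeneous arguments unless their degrees add up to $w$, and satisfies
\begin{equation}\label{invariant}
\sum_{i=1}^mc(g_1,\dots,hg_i,\dots,g_m)=0
\qquad\text{for all $h\in\m$, $g_i\in\m^t$.}
\end{equation}
Equivalently, the polynomial function $c(g,\dots,g)$ does not change when $g$
is multiplied by an element of $1+\m$.

\section{The Minimal Relations}\label{sec.row}

For $0\le j\le d$, the brackets
\[ [v_1,\dots,v_{d+1-j},g_1,\dots,g_j],\qquad v_i\in W,\ g_i\in\m^2, \]
span a copy of $S^{d+1-j}W\otimes\Sym^j(\m^2)$ in $J$. All its constituents
have $\nu_1\ge d+1-j$. For $j\ne1$, let $E_j$ be the sum of those with
$\nu_1=d+1-j$. Thus $E_0=e_{d+1}$, and for $j\ge2$ Pieri's rule gives
\begin{equation}\label{Ej}
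E_j\simeq\bigoplus_\mu S_{(d+1-j,\,\mu)}W,
\end{equation}
summed over the constituents $S_\mu W$ of $\Sym^j(\m^2)$ with
$\mu_1\le d+1-j$. For $j=1$ we keep only one constituent, namely
$E_1=S_{(d,2)}W\subset S^dW\otimes S^2W$.

\begin{Proposition}\label{prop.row}
\begin{enumerate}
\item[(a)] The sum $E_0+\dots+E_d$ surjects onto $Q$.
\item[(b)] Every constituent $S_\nu W$ of
$\overline J/\overline P_+\overline J$ has $\nu_1\le2d-1$.
\end{enumerate}
\end{Proposition}

Write $W=\C x\oplus W'$, and let $\n\subset\mathfrak{gl}(W)$ consist of the
operators $y\,\partial/\partial x$ with $y\in W'$. By the branching rule,
\[ S_\nu W/\n S_\nu W= x^{\nu_1}\otimes S_{(\nu_2,\nu_3,\dots)}W'. \]
So the part of $x$-degree $a$ in the quotient by $\n$ sees exactly the
constituents with $\nu_1=a$. In particular $J/\n J$ has no part of $x$-degree
zero.

We use brackets of monomials, and call an entry \emph{mixed} if it is not a
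power of $x$. Let $J_j$ be the span of the brackets of length $>d$ which have at
most $j$ mixed entries, with $J_{-1}=0$. All the reductions below preserve the
weight and the $x$-degree. The proposition is proved in Steps I--III.

\subsection{Step I: A Normal Form}
We claim that, modulo $P_+J+\n J$, the space $J_j$ is spanned by the brackets
\begin{equation}\label{normal}
[x^{(a)},g_1,\dots,g_i],\qquad i\le j,\quad a+i>d,
\end{equation}
in which $g_1,\dots,g_i$ are monomials in $W'$ of degree at least $2$.

Consider a bracket $[xh,G]\in J_j$, where $h\in\m$ is a monomial and $G$ is the
list of the other entries. Suppose that $r$ entries of $G$ are equal to $x$. By
\eqref{product}, the element $[h]\,[x,G]$ of $P_+J$ is $(r+1)[xh,G]$ plus
brackets in $J_j$ with more than $r$ entries equal to $x$. By descending
induction on $r$, we are reduced to brackets in which every entry is either $x$
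or a monomial in $W'$. Finally, for $y\in W'$ and a list $G$ of monomials in
$W'$,
\begin{equation}\label{linear}
(a+1)\,[x^{(a)},y,G]=y\frac{\partial}{\partial x}\,[x^{(a+1)},G],
\end{equation}
which lies in $\n J$ if the length exceeds $d$. This proves the claim.

\subsection{Step II: Proof of (a)}
Let $b=[x^{(a)},g_1,\dots,g_j]$ be as in \eqref{normal}, with $a\ge1$ and
$a+j\ge d+2$. Put $k_i=\deg g_i$ and
$b_i=[x^{(a-1)},g_1,\dots,xg_i,\dots,g_j]$. Deleting any entry of $b$ leaves a
bracket in $J$. If we delete an $x$ and apply \eqref{D} with $u=x$, we get
\[ b=\sum_i(k_i-1)\,b_i\quad\text{in $Q$.} \]
If we delete $g_i$ and multiply by $[g_i]$, we get
$b+a\,b_i\in P_+J+J_{j-1}$. Hence
$\bigl(a+\sum_i(k_i-1)\bigr)\,b$, and therefore $b$, lies in the image of
$J_{j-1}$ in $Q$. By Step I and induction on $j$, the space $Q/\n Q$ is spanned
by the brackets \eqref{normal} of length exactly $d+1$.

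If $g$ is a monomial in $W'$ of degree at least $2$ and $y\in W'$, then
\eqref{D} with $u=y$ and \eqref{linear} show that $[x^{(d)},yg]$ vanishes in
$Q/\n Q$. So for $j=1$ we may assume that $\deg g_1=2$.

A remaining bracket with $j$ mixed entries has $x$-degree $d+1-j$. Its
components with $\nu_1>d+1-j$ therefore lie in $\n J$, and the others lie in
$E_j$. So the cokernel of $\sum E_j\to Q$ has zero quotient by $\n$, and hence
is zero.

\subsection{Step III: Proof of (b)}
For a list $G$ put $A_G(s)=\sum_a[x^{(a)},G]\,s^a/a!$, and write
$A=\Nm(1+sx)$ when $G$ is empty. Evaluation at points shows that
\[ A_{g_1,\dots,g_j}=A\cdot[\tilde g_1,\dots,\tilde g_j],
\qquad\text{where $\tilde g=g/(1+sx)$.} \]
Let $j\ge2$, and let $g_1,\dots,g_j$ be nonconstant monomials in $W'$. Then
\eqref{product} gives
\begin{equation}\label{series}
\begin{gathered}
A_{g_1}\,A_{g_2,\dots,g_j}=A\,A_{g_1,\dots,g_j}+T,\\
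T=A^2\sum_{i=2}^j[\tilde g_2,\dots,\tilde g_1\tilde g_i,\dots,\tilde g_j].
\end{gathered}
\end{equation}
The coefficient of $s^i$ in $A$ lies in $J$ for $i>d$. If $G$ is not empty,
then all coefficients of $A_G$ lie in $P_+$, and that of $s^i$ lies in $J$ for
$i\ge d$. Let $a\ge2d$, and let $T_a$ be the coefficient of $s^a$ in $T$.
Comparing coefficients in \eqref{series}, we find
\begin{equation}\label{Ta}
[x^{(a)},g_1,\dots,g_j]/a!+T_a\in P_+J.
\end{equation}
In particular $T_a\in J$. By \eqref{product}, $T_a$ is a combination of
brackets with fewer than $j$ mixed entries, so $T_a\in J_{j-1}$. Thus in
$x$-degree $a$, the space $N/\n N$ is spanned by the brackets \eqref{normal}
with at most one mixed entry.

Consider $[x^{(a)},g]$ with $\deg g\ge2$, and write $g=g_1g_2$ with
$g_1\in W'$. In this case
\[ T=A^2\,[\,g/(1+sx)^2\,]=A^2\,(sA_g/A)'=A\,(sA_g)'-sA'A_g, \]
so $T_a\equiv(a+1)\,[x^{(a)},g]/a!$ modulo $P_+J$. By \eqref{Ta} and
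\eqref{linear}, the bracket $[x^{(a)},g]$ vanishes in $N/\n N$. Only
$[x^{(a)}]\in e_a$ is left, and its image in $\overline J$ is zero. The
proposition is proved. \qed

\subsection{Step IV: From Relations to Invariant Forms}

\begin{Lemma}\label{lemma.forms}
\begin{enumerate}
\item[(a)] If $S_\nu W$ occurs in $N$, then there is an invariant form on $\m$
of weight $|\nu|$ and length at most $d+\nu_1$.
\item[(b)] If there is an invariant form on $\m$ of length $d+1$ and weight
$w>d+1$, then $\beta(d,n)\ge w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose a nonzero functional $c$ on $J$ which kills $P_+J$ and all isotypic
components other than that of $S_\nu W$. Let $m>d$ be the largest integer such
that $c$ is nonzero on $P^{(m)}$. By \eqref{product}, the restriction of $c$ to
$P^{(m)}\simeq\Sym^m\m$ satisfies \eqref{invariant}.

Take $f\in P^{(m)}$ of shape $\nu$ with $c(f)\ne0$. Euler's formula reads
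\[ |\nu|\,f=\sum_h(\deg h)\,[h]\,\frac{\partial f}{\partial[h]}, \]
and by Lemma~\ref{lemma.shape} only monomials $h$ of degree at most $\nu_1$
contribute. By \eqref{bracket}, differentiating a bracket with respect to $[h]$
gives a combination of the brackets obtained by deleting a set of entries with
product $h$. These have length at least $m-\deg h$. If $m>d+\nu_1$, it follows
that $f\in P_+J$, a contradiction.

(b) Regard the form as a functional on $P^{(d+1)}$, and extend it to $J$ by
zero on the longer brackets. It kills $P_+J$ by \eqref{product}. It kills
$e_{d+1}$ because of its weight, and the other $e_k\subset J$ because of their
length. So it is a nonzero functional of weight $w$ on
$\overline J/\overline P_+\overline J$.
\end{proof}

\section{The Weight of an Invariant Form}\label{sec.upper}

\begin{Theorem}\label{thm.upper}
An invariant form on $\m$ of length $m$ has weight $w\le C\,m\log^4(2m)$,
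whatever the dimension of $W$.
\end{Theorem}

The idea is as follows. Suppose that an argument of $c$ has large degree and
is close to a multiple $x^tH$ of a fixed power. Relation \eqref{invariant}
moves $H$ onto the other arguments and leaves $x^t$ behind. By symmetry, the
terms in which $H$ lands on another copy of $x^t$ are equal to the original
one. We shall choose a finite supply of such vectors $x$, and a norm, for which
all the other terms are small. This is impossible at a point where $c$ is
maximal.

We fix the parameters
\[ L=w+8,\quad q=4\log_2L,\quad \eta=\frac1{12q},\quad
\varepsilon=10^{-5}\eta^2,\quad t=\Bigl\lceil\frac{8\log L}{\eta}\Bigr\rceil, \]
and prove that $w\le41\,tm/\varepsilon$. Since $t/\varepsilon=O(\log^4L)$,
this implies the theorem.

\subsection{Step I: Arguments of Small Degree}
Among the tuples of homogeneous elements on which the form is nonzero, choose
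one for which $\sum_i\min(\deg g_i,t)$ is largest. Freeze the $g_i$ of degree
less than $t$; their degrees add up to less than $tm$. If any arguments remain,
let them vary over $\m^t$. The result is an invariant form on $\m^t$, because
the terms of \eqref{invariant} in which $h$ multiplies a frozen argument vanish
by maximality.

It is therefore enough to prove the following, with $L,q,\eta,\varepsilon,t$
unchanged: \emph{if $c$ is an invariant form on $\m^t$ of length $m$ and weight
$w\le L-8$, then $w\le40\,tm/\varepsilon$.} Note that now $m,t\le w<L$.

\subsection{Step II: The Markers}
Give $W$ a Hermitian inner product, linear in the first variable, with norm
$|\cdot|$ and closed unit ball $\BB$. Let
\[ M=\max\{\,|c(v_1^{\rho_1},\dots,v_m^{\rho_m})|:
v_i\in\BB,\ t\le\rho_i\le w\}. \]
Since powers span $\m^t$, we have $M>0$. Fix $v_i,\rho_i$ attaining the
maximum. Then $|v_i|=1$ and $\sum\rho_i=w$.

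The next lemma adapts the clustering by exponential random shifts of Miller,
Peng and Xu \cite{MPX}.

\begin{Lemma}\label{lemma.markers}
There are $x_1,\dots,x_m\in\BB$ and a set $\Omega\subseteq\{1,\dots,m\}$ with
$\sum_{i\in\Omega}\rho_i\ge w/4$, such that for each $i\in\Omega$ some index
$k$ satisfies
\[ |\ip{x_k}{v_i}|\ge\tfrac12,\qquad
|\ip{x_l}{v_i}|\le|\ip{x_k}{v_i}|-3\eta\quad\text{for all $l\ne k$.} \]
\end{Lemma}

\begin{proof}
Let $Y_1,\dots,Y_m$ be independent exponential random variables of mean $1$,
and put $x_k=(L^2Y_k)^{-1/q}\,v_k$. With probability at least
$1-2m/L^2\ge3/4$, every $Y_k$ lies in $[L^{-2},L^2]$, and then
$\frac12\le|x_k|\le1$ for all $k$.

Fix $i$. The variables $|\ip{x_k}{v_i}|^{-q}$, for those $k$ with
$\ip{v_k}{v_i}\ne0$, are independent and exponential, say with rates $r_k$. The
probability that one of them is less than half of each of the others is
\[ \sum_k\frac{r_k}{r_k+2\sum_{l\ne k}r_l}\ge\frac12. \]
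Put $i$ in $\Omega$ if both events occur, which has probability at least $1/4$.
In that case the largest of the numbers $|\ip{x_k}{v_i}|$ is at least
$|x_i|\ge\frac12$, and it exceeds the others by at least
$\frac12(1-2^{-1/q})\ge\frac1{4q}=3\eta$. The expected value of
$\sum_{i\in\Omega}\rho_i$ is at least $w/4$, so some outcome is as required.
\end{proof}

\subsection{Step III: A New Norm}
Let $K_0$ be the convex hull of $\frac12\BB$ and the vectors
$(\frac12+\varepsilon)\,\zeta v_i$, for $i\in\Omega$ and $|\zeta|=1$. Then
$K=K_0+\frac12\BB$ is the unit ball of a norm $\|\cdot\|$ on $W$. We have
$\BB\subseteq K\subseteq(1+\varepsilon)\BB$, and $(1+\varepsilon)v_i\in K$ for
$i\in\Omega$.

\begin{Lemma}\label{lemma.smooth}
Suppose that $\|z\|=1$ and $|z|>1$. There are a linear functional $\varphi$ on
$W$ and an index $k$ such that
\begin{gather}
|\varphi(x_k)|\ge\tfrac13,\qquad
|\varphi(x_l)|\le(1-\eta)\,|\varphi(x_k)|\quad\text{for $l\ne k$,}
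\label{gap}\\
\|z+y\|\le1+\re\varphi(y)+20\,|y|^2\qquad\text{for $|y|\le\tfrac1{20}$.}
\label{smooth}
\end{gather}
\end{Lemma}

\begin{proof}
Choose $\xi$ with $|\xi|=1$ such that $\re\ip{\cdot}{\xi}$ attains its maximum
on $K$ at $z$. The maximum is $\kappa=\ip z\xi\in[1,1+\varepsilon]$. Moreover
$z=z_0+\frac12\xi$, where $z_0$ maximises the same function on $K_0$. Put
$\varphi=\ip\cdot\xi/\kappa$.

If $(\frac12+\varepsilon)|\ip{v_i}\xi|<\frac12$ for all $i\in\Omega$, then
$z_0=\frac12\xi$ and $|z|=1$, contrary to the hypothesis. So
$|\ip{v_i}\xi|\ge1-2\varepsilon$ for some $i\in\Omega$, and then
$|\xi-\zeta v_i|\le2\sqrt\varepsilon\le\eta$ for some $\zeta$ of modulus $1$.
The index $k$ of Lemma~\ref{lemma.markers} satisfies
$|\ip{x_k}\xi|\ge\frac12-\eta$ and $|\ip{x_l}\xi|\le|\ip{x_k}\xi|-\eta$ for
$l\ne k$. This gives \eqref{gap}.

Now put $s=\re\varphi(y)+20|y|^2$ and $y'=(y-sz)/(1+s)$. Then
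$|s|\le2|y|\le\frac1{10}$ and $|y'|\le4|y|$, while
\[ \re\ip{y'}\xi=-20\kappa\,|y|^2/(1+s)\le-18\,|y|^2. \]
Hence $|\frac12\xi+y'|^2=\frac14+\re\ip{y'}\xi+|y'|^2\le\frac14$. So
$(z+y)/(1+s)=z_0+(\frac12\xi+y')$ lies in $K$, which is \eqref{smooth}.
\end{proof}

\subsection{Step IV: Division by a Marker}
For $G\in S^\rho W$, let $\|G\|$ be the maximum of $|\psi(G)|$ over all linear
functionals $\psi$ with $|\psi(u^\rho)|\le1$ for $u\in K$. For $r>0$, Cauchy's
inequality gives
\begin{equation}\label{cauchy}
\binom\rho j\,r^j\,\|u^{\rho-j}y^j\|\le\max_{|\zeta|=r}\|u+\zeta y\|^\rho.
\end{equation}
Taking $r=j/(\rho-j)$, we get a weak form of an inequality of Harris
\cite{Harris}:
\begin{equation}\label{harris}
\|u^{\rho-j}y^j\|\le\rho+1\qquad\text{for $u,y\in K$ and $0<j<\rho$.}
\end{equation}

\begin{Lemma}\label{lemma.division}
Let $z,k$ be as in Lemma~\ref{lemma.smooth}, and let
$10^5\,t/\eta\le\rho\le w$. Then $z^\rho=G+x_k^tH$, with $G\in S^\rho W$ and
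$H\in S^{\rho-t}W$ such that
\begin{enumerate}
\item[(i)] $\|G\|\le\ee^{-t}$,
\item[(ii)] $\|Hu^{\rho'}\|\le L\,\ee^{4t}$ for $u\in K$ and
$0<\rho'\le w-\rho$,
\item[(iii)] $\|Hx_l^t\|\le L^{-2}$ for $l\ne k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may replace $x_k$ by a multiple $x$ of the same length with
$a=\varphi(x)\ge\frac13$ real. Put $\tau=12t/\rho$. Taylor's formula for
$\sigma\mapsto(z-\sigma x)^\rho$, centred at $\tau$ and evaluated at $0$, gives
$z^\rho=G+x^tH$ with
\[ G=\sum_{j<t}\binom\rho j\tau^jx^j(z-\tau x)^{\rho-j},\qquad
H=t\binom\rho t\int_0^\tau\sigma^{t-1}(z-\sigma x)^{\rho-t}\,d\sigma. \]
We have $\tau<\frac1{60}$ and $80\rho\tau^2\le t\eta/4$. So for
$0\le\sigma\le\tau$, $|\zeta|\le\tau$ and $y\in\BB$, inequality \eqref{smooth}
implies
\begin{equation}\label{path}
\|z-\sigma x+\zeta y\|^\rho\le
\exp\bigl(-\rho\sigma a+\rho\,|\zeta|\,|\varphi(y)|+t\eta/4\bigr).
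\end{equation}

(i) Use \eqref{cauchy} and \eqref{path} with $y=x$, $\sigma=\tau$ and
$r=\tau/2$. The $j$-th term of $G$ has norm at most
$2^j\exp(-6ta+t\eta/4)\le2^j\ee^{-7t/4}$. The sum over $j<t$ is less than
$\ee^{-t}$.

(ii) By \eqref{smooth}, $\|z-\sigma x\|\le1-\sigma/3+20\sigma^2\le1$ for
$0\le\sigma\le\tau$. Hence \eqref{harris} gives
\[ \|Hu^{\rho'}\|\le L\binom\rho t\tau^t\le L\,(12\,\ee)^t\le L\,\ee^{4t}. \]

(iii) Use \eqref{cauchy} and \eqref{path} with $y=x_l$ and
$r=t/(\rho a)\le\tau$. By \eqref{gap}, $\rho r|\varphi(x_l)|\le t(1-\eta)$.
Therefore
\[ \|Hx_l^t\|\le r^{-t}\,\ee^{t-3t\eta/4}
\int_0^\infty t\,\sigma^{t-1}\ee^{-\rho a\sigma}\,d\sigma
=\frac{t!\,\ee^t}{t^t}\,\ee^{-3t\eta/4}\le\ee\,t\,L^{-6}\le L^{-2}. \qedhere \]
\end{proof}

\subsection{Step V: The Extremal Argument}
A \emph{configuration} is a tuple $(g_1,\dots,g_m)$ in which each entry is
designated either as a \emph{marker} $x_k^t$, for a specified $k$, or as an
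\emph{ordinary} entry $u^\rho$, with $u\in K$ and $t\le\rho\le w$. If it has $r$
ordinary entries, its \emph{value} is $\ee^{-5tr}\,|c(g_1,\dots,g_m)|$. Let $M'$
be the largest value of a configuration. Taking the ordinary entries
$((1+\varepsilon)v_i)^{\rho_i}$ for $i\in\Omega$ and $v_i^{\rho_i}$ for
$i\notin\Omega$, we get
\begin{equation}\label{lowerM}
M'\ge(1+\varepsilon)^{w/4}\,\ee^{-5tm}\,M.
\end{equation}

We now show that $M'\le M$. Take a configuration of value $M'$, and put
$\Pi=|c(g_1,\dots,g_m)|>0$. By maximality, $\|u\|=1$ in each ordinary entry
$u^\rho$. Suppose that some ordinary entry, say $g_1=z^\rho$, has $|z|>1$ and
$\rho\ge10^5t/\eta$. Write $g_1=G+x_k^tH$ as in Lemma~\ref{lemma.division}. By
maximality and (i),
\[ |c(G,g_2,\dots,g_m)|\le\ee^{-t}\,\Pi. \]
Since $H\in\m$, relation \eqref{invariant} gives
\[ c(x_k^tH,g_2,\dots,g_m)+
\sum_{j=2}^mc(x_k^t,g_2,\dots,Hg_j,\dots,g_m)=0. \]
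There are three kinds of terms in the sum.
\begin{itemize}
\item If $g_j$ is the marker $x_k^t$, then by symmetry the term is equal to
$c(x_k^tH,g_2,\dots,g_m)$.
\item If $g_j$ is a marker $x_l^t$ with $l\ne k$, compare with the
configurations which have the marker $x_k^t$ in the first place, an ordinary
entry in the $j$-th place, and the other entries unchanged. They have as many
ordinary entries as the maximal one. So the term has modulus at most
$\Pi\,\|Hg_j\|\le\Pi\,L^{-2}$, by (iii).
\item If $g_j$ is ordinary, the same configurations have one ordinary entry
fewer than the maximal one. So the term has modulus at most
$\Pi\,\ee^{-5t}\|Hg_j\|\le\Pi\,L\,\ee^{-t}\le\Pi\,L^{-2}$, by (ii).
\end{itemize}
Thus a positive integer multiple of $c(x_k^tH,g_2,\dots,g_m)$ has modulus at
most $m\,\Pi\,L^{-2}$. It follows that $\Pi\le(\ee^{-t}+mL^{-2})\,\Pi<\Pi$,
which is absurd.

Hence each ordinary entry $u^\rho$ has $|u|\le1$ or $\rho<10^5t/\eta$. Since
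$|u|\le1+\varepsilon$, in both cases $|u|^\rho\le\ee^{t\eta}\le\ee^{5t}$. The
$x_k$ lie in $\BB$, so the definition of $M$ gives $M'\le M$.

By \eqref{lowerM} we conclude that $(1+\varepsilon)^{w/4}\le\ee^{5tm}$, and so
$w\le40\,tm/\varepsilon$. This proves Theorem~\ref{thm.upper}. \qed

\medskip

The upper bounds of Theorem~\ref{thm.B} follow. Let $S_\nu W$ occur in
$\overline J/\overline P_+\overline J$. By Proposition~\ref{prop.row}(b),
$|\nu|\le n\nu_1\le n(2d-1)$. By Lemma~\ref{lemma.forms}(a), there is an
invariant form of weight $|\nu|$ and length less than $3d$, so
$|\nu|=O(d\log^4d)$.

\section{Relations of Large Weight}\label{sec.lower}

The invariant forms on $\m$ of length $m$ and weight $w$ are the nonzero
functionals on the weight $w$ part of the cokernel of
$\m\otimes\Sym^m\m\to\Sym^m\m$. This is a natural map of polynomial functors of
$W$, built from symmetric powers and multiplication. By Schur--Weyl duality it
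makes sense for a super vector space $W$, and the multiplicity of each Schur
functor in the cokernel does not depend on $W$. So if an invariant form exists
for a purely odd $W$, then one of the same length and weight exists for an
ordinary $W$ of large dimension.

Let $W$ be odd, with basis $\theta_1,\dots,\theta_s$. Then $\m$ has a basis of
exterior monomials $\theta_S$, for nonempty $S\subseteq\{1,\dots,s\}$. The dual
coordinates $\gamma_S$ have weight $|S|$ and the parity of $|S|$. The transpose
of multiplication by $\theta_T$ is a superderivation $\partial_T$ of the free
supercommutative algebra on the $\gamma_S$, with
\[ \partial_T\gamma_S=\pm\gamma_{S\setminus T}\quad\text{if $T\subsetneq S$},
\qquad \partial_T\gamma_S=0\quad\text{otherwise.} \]
The $\partial_T$ supercommute, since the $\theta_T$ do. We need a nonzero
element killed by all of them. For an odd integer $k\ge3$, put
\[ \omega=\prod_{|S|\text{ odd},\ |S|\le k}\gamma_S,\qquad
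c=\Bigl(\prod_{|T|\text{ odd},\ |T|\le k-2}\partial_T\Bigr)\,\omega. \]
If $|T|$ is even, then $\partial_T$ sends a factor of $\omega$ to zero or, up to
sign, to another factor, so $\partial_T\omega=0$. If $|T|\ge k$, then again
$\partial_T\omega=0$. Each remaining $\partial_T$ has square zero and already
occurs in $c$. Hence all $\partial_T$ kill $c$.

The terms of $c$ with the fewest odd coordinates arise when each $\partial_T$
acts on an odd coordinate. Evaluated at an even element $g\in\m$, they give the
contraction of the top exterior form $\omega$ with the vectors $\theta_Tg$. So
$c\ne0$ if these vectors are linearly independent for some $g$ of degree $2$.
Take $s=4k$ and let $g$ be a symplectic form. Multiplication by $g$ is injective
on $\wedge^i\C^s$ for $i<2k$, so indeed $c\ne0$.

The length and the weight of $c$ are
\[ m_k=\sum_{i\text{ odd},\ i\le k}\binom{4k}i\le16^k,\qquad
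w_k=k\binom{4k}k\ge\frac89\,k\,m_k. \]
The last inequality holds because $\binom{4k}{i-2}\le\frac19\binom{4k}i$ for
$i\le k$.

Now return to an ordinary $W$ of large dimension. Regarded as polynomial
functions on $\m$, invariant forms can be multiplied, and a coordinate on
$\m/\m^2$ is one of length and weight $1$. For large $d$, let $k$ be the largest
odd integer with $16^k\le d+1$. Raise a form of length $m_k$ and weight $w_k$ to
the power $\lfloor(d+1)/m_k\rfloor$, and multiply by a power of such a
coordinate to bring the length up to $d+1$. The weight of the result is at least
$\frac49k(d+1)$. By Lemma~\ref{lemma.forms}(b), $\beta(d)\ge C'd\log d$. The
finitely many remaining $d$ only affect $C'$, so Theorem~\ref{thm.B} is proved.
\qed

\begin{Scholium}
The construction also works with $k=3$, $s=5$ and
$g=\theta_1\theta_2+\theta_3\theta_4$. It gives length $15$ and weight $30$.
Hence $\beta(14)\ge30$, and the value $2d$ is already exceeded for $d=14$.
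\end{Scholium}

\begin{Problem}
Is $\beta(d)=O(d\log d)$? Is $\beta(d,2)\le2d$ for all $d$?
\end{Problem}

\section{The Normalisation}\label{sec.normalisation}

The normalisation of $R/I_X$ is $B=\bigoplus_\ell S^d(S^\ell V)$, and $I_X$ is
the kernel of the Foulkes--Howe maps
\[ \gamma_\ell:S^\ell(S^dV)\lra S^d(S^\ell V); \]
see \cite[\S2]{RSW}.

\begin{Proposition}\label{prop.tor}
The space $\Tor_1^R(B,\C)_j$ vanishes for $j>d+\sqrt d$. If $d\le5$, it vanishes
for $j>d+1$.
\end{Proposition}

\begin{proof}
Let $Z=(\PP V^*)^d$, and let
$0\to\mathcal M_k\to V\otimes\OO_Z\to\mathcal L_k\to0$ be the tautological
sequence of the $k$-th factor. As an $R$-module, $B$ is a direct summand of the
Segre ring $\Sigma=\bigoplus_\ell(S^\ell V)^{\otimes d}$. Let $\mathcal K$ be
the kernel of $S^dV\otimes\OO_Z\to\mathcal L_1\cdots\mathcal L_d$. By
\cite[Theorem~5.1.2]{Weyman},
\[ \Tor^R_1(\Sigma,\C)_j=H^{j-1}(Z,\wedge^j\mathcal K). \]
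The map defining $\mathcal K$ is a composite of twists of the polarisation maps
$S^kV\otimes\OO_Z\to S^{k-1}V\otimes\mathcal L_k$, for $k=d,\dots,1$. These are
surjective, with kernels $S^k\mathcal M_k$. So $\mathcal K$ has a filtration
with quotients $S^k\mathcal M_k\otimes\mathcal L_{k+1}\cdots\mathcal L_d$.

Suppose that the group above is nonzero. By the K\"unneth formula, there are
$m_k,q_k\ge0$ with $\sum m_k=j$ and $\sum q_k=j-1$, such that
\[ H^{q_k}\bigl(\PP V^*,\wedge^{m_k}(S^k\mathcal M)\otimes\OO(t_k)\bigr)\ne0,
\qquad t_k=m_1+\dots+m_{k-1}. \]
A summand $S_\mu\mathcal M$ of $\wedge^{m_k}(S^k\mathcal M)$ has $km_k$ boxes
and at most $m_k$ rows. By Bott's theorem, if $q\ge1$ and $t\ge0$, then
$H^q(S_\mu\mathcal M\otimes\OO(t))$ vanishes unless $\mu_q\ge t+q+1$. Therefore
\[ q_k\le m_k,\qquad q_k\,(t_k+q_k+1)\le k\,m_k. \]
So $m_k=q_k+1$ for one index, and $m_k=q_k$ for all the others. Whenever
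$m_k=q_k>0$, we get $t_k+m_k\le k-1$.

Let $k$ be the last index with $m_k>0$, so that $j=t_k+m_k$, and write $q=q_k$.
If $m_k=q$, then $j<d$. If $m_k=q+1$, then the preceding remark, applied to the
earlier indices, gives $t_k\le d-2$. Hence $j\le d+q-1$. If $q\ge1$, the
displayed inequality also gives $j\le d+d/q$. The two bounds together prove both
claims.
\end{proof}

Let $\Gamma=B/(R/I_X)$, and suppose that $\gamma_\ell$ is surjective for all
$\ell\ge\ell_0$. The space $\Tor_2^R(\Gamma,\C)_j$ is a subquotient of
$\wedge^2R_1\otimes\Gamma_{j-2}$, so it vanishes for $j>\ell_0+1$. By the exact
sequence
\[ \Tor_2^R(\Gamma,\C)\lra\Tor_1^R(R/I_X,\C)\lra\Tor_1^R(B,\C), \]
the degree of a minimal generator of $I_X$ is at most the larger of $\ell_0+1$
and the bound in Proposition~\ref{prop.tor}. The following facts are known for
every $V$. (The first two are usually stated for the transposed maps.)
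\begin{itemize}
\item For $d=4$, the map $\gamma_4$ is bijective \cite{MN}. For $d=5$, the map
$\gamma_6$ is surjective \cite{CIM}.
\item If $\ell\ge d$ and $\gamma_\ell$ is surjective for all $V$, then so is
$\gamma_{\ell+1}$ \cite{McKay}.
\item The map $\gamma_\ell$ is surjective for $\ell\ge d(d-1)$
\cite[Theorem~1.1]{OpenAI}.
\end{itemize}
So we may take $\ell_0=4$ for $d=4$, $\ell_0=6$ for $d=5$, and $\ell_0=d(d-1)$
in general. For $d=4$, the injectivity of $\gamma_4$ also shows that $I_X$
vanishes in degrees at most $4$. This proves Theorem~\ref{thm.C}. \qed

\section{Equations and Concomitants}\label{sec.concomitants}

It remains to prove Theorem~\ref{thm.A}.

\subsection{The Upper Bounds}
The image of $E_0$ in $\overline P$ is zero. So Proposition~\ref{prop.row}(a)
and Lemma~\ref{lemma.nakayama} give the following criterion.

\smallskip
\emph{The scheme $X$ is defined by the $GL(V)$-translates of the homogenised
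elements of $E_1,\dots,E_d$. Only the constituents of weight at most
$\beta(d,n)$ are needed.}
\smallskip

The second sentence holds because a constituent of larger weight has at least
two rows, and so has zero image in $N$. By Lemma~\ref{lemma.shape}, a constituent
of shape $\nu$ gives equations of degree at most
$\frac12(|\nu|+\nu_1)\le|\nu|$. Hence
$\delta(d,n)\le\beta(d)\le C\,d\log^4d$. For $E_1$ the degree is at most $d+1$.
For $E_j$ with $j\ge2$ we have $\nu_1\le d-1$ and $|\nu|\le n\nu_1$, so the
degree is at most $\frac12(n+1)(d-1)$.

\subsection{The Lower Bound}
The weight $d+1$ part of $J$ is $e_{d+1}$, so $\overline J$ has no element of
weight less than $d+2$. Suppose that $\delta(d,n)\le d$. Then $\overline J$ is
generated by polynomials of degree at most $d$. Their components of weight $d+2$
span the weight $d+2$ part of $\overline J$, so every element of that part has
degree at most $d$.

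Let $x,y$ be part of a basis of $W$, and consider
\[ f=[x^{(d)},y^2]/d!=\sum_{i=0}^d(-1)^i\,e_{d-i}(x)\,[x^iy^2]\in J. \]
Specialise $e_1(x)$ and $e_2(y)$ to $1$, and all other coefficients of $F$ to
zero, so that $\Nm(1+ax+by)=1+a+b^2$. Taking logarithms gives
$[x^iy^2]=-2/(i+1)$. The value of $f$ is then $2(-1)^d/(d^2+d)\ne0$. So $f$
contains the monomial $e_1(x)^d\,e_2(y)$, of degree $d+1$. This contradiction
shows that $\delta(d,n)\ge d+1$.

\subsection{Brill's Equations}
By \cite[Theorem~1.1]{Guan}, Brill's equations span a sum of modules
$S_{(d^2-j,d,j)}V\subset R_{d+1}$, and the one with $j=2$ always occurs.
Dehomogenisation is injective on $R_{d+1}$ and commutes with $GL(W)$. By the
branching rule, the dehomogenised equations contain $S_{(d,2)}W$, and all their
constituents have $\nu_1\ge d$.

The weight $d+2$ part of $J$ is $e_{d+2}\oplus(S^dW\otimes S^2W)$, so $E_1$ is
the only copy of $S_{(d,2)}W$ in $J$. Hence Brill's equations define the scheme
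$X$ if $E_j=0$ for all $j\ge2$. In \eqref{Ej} we have $\mu_1\ge2$ and
$|\mu|\ge2j$, and $\mu$ can contribute only if it has fewer than $n$ rows. So
this condition holds if $d=2$, or if $n=2$ and $d\le4$.

In all other cases $E_2\ne0$. Indeed, it contains $S_{(d-1,4)}W$ if $d\ge5$, and
$S_{(d-1,2,2)}W$ if $d,n\ge3$. The ideal of $P$ generated by Brill's equations
and the $e_k$ with $k>d$ has only constituents with $\nu_1\ge d$. It cannot
contain $E_2$, so Brill's equations do not define the scheme $X$. This completes
the proof of Theorem~\ref{thm.A}. \qed

\subsection{Ternary Forms}
Let $n=2$, and let $x,y$ be a basis of $W$. The constituents of $E_j$, $j\ge2$,
correspond to the partitions $k=k_1+\dots+k_j$ with all $k_r\ge2$ and
$k\le d+1-j$. The highest weight vector of such a constituent is the
transvectant
\[ \sum_{i_1,\dots,i_j}(-1)^i\prod_{r=1}^j\binom{k_r}{i_r}\;
\bigl[x^{(d+1-j-i)},\,y^{(i)},\,x^{i_1}y^{k_1-i_1},\dots,x^{i_j}y^{k_j-i_j}
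\bigr], \]
where $i=i_1+\dots+i_j$. Its degree is at most $d+1+\frac12\sum_r(k_r-2)$. The
same formula with $j=1$ and $k_1=2$ gives $E_1$.

For $d\le4$ only $E_1$ occurs. When $d=3$ it yields $S_{(7,3,2)}V$, which is the
concomitant $\Phi_{441}$ of \cite{Chip}. For $d=5$ one more relation is needed,
with $k_1=k_2=2$. Theorem~\ref{thm.A} gives $\delta(d,2)=d+1$ for $d\le6$, and
\[ d+1\le\delta(d,2)\le\tfrac32(d-1)\qquad\text{for $d\ge7$.} \]

\begin{Problem}
Is $\delta(d,n)=d+1$ for all $d$ and $n$? More strongly, is $I_X$ always
generated in degrees at most $d+1$? The second statement holds for $d\le4$. For
large $d$, our bound on the generators of $I_X$ remains quadratic, because the
local methods of \S\S\ref{sec.row}--\ref{sec.upper} do not see the finite length
module $\Gamma$.
\end{Problem}

\end{document}
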